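\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\One}[1]{\mathbf{1}\left\{#1\right\}}
\newcommand{\Chn}{\widehat{C}_n}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\aP}{\alpha_P(\mathcal{D}_n)}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Bin}{\mathrm{Binomial}}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}

\title{Sharp training-conditional coverage bounds\\ for distribution-free predictive inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

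\begin{document}
\maketitle

\begin{abstract}
A distribution-free prediction interval has small miscoverage on average over training sets, but its miscoverage given the training set at hand can be much larger. Bian and Barber bounded this training-conditional miscoverage for $K$-fold CV+, and showed that for full conformal and jackknife+ it can be nearly one with probability about $\alpha$, the nominal error level. We give sharp results for all three methods. For CV+ with folds of size $m$, the miscoverage reaches a level $\beta>2\alpha$ with probability at most $e^{-mI(\beta)}$, where the rate $I$ is explicit and does not depend on $K$. We prove a matching lower bound, uniformly in $m$ and in $K>1/\alpha$, which identifies the optimal guarantee including its leading constant. For jackknife+, nearly total failure can have probability about $2\alpha$, and this is optimal. Finally, the possible limit laws of the training-conditional miscoverage are exactly the laws on $[0,1]$ with mean at most $\alpha$ for full conformal, and with mean at most $2\alpha$ for jackknife+.
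\end{abstract}

\section{Introduction}

Distribution-free methods turn an arbitrary regression algorithm $\alg$ into a prediction set with a coverage guarantee. Let $(X_i,Y_i)\in\Xcal\times\R$, $i=1,\dots,n+1$, be i.i.d.\ from a distribution $P$, and let $\Dn$ consist of the first $n$ pairs. From $\Dn$ and $\alg$, such a method builds a set $\Chn(X_{n+1})$ that is meant to contain $Y_{n+1}$. A user who trains once and predicts many times experiences the error rate
\[\aP=\PP{Y_{n+1}\notin\Chn(X_{n+1})\mid\Dn}.\]
The usual marginal guarantees control only the mean of this random variable.

\citet{bian2023} asked which methods also control its upper tail. Their answer was negative for full conformal and jackknife+. It was positive for CV+ with $K$ folds of size $m$, where they showed that
\begin{equation}\label{eqn:BB}
\PP{\aP\le 2\alpha+\sqrt{\frac{2\log(K/\delta)}{m}}}\ge 1-\delta .
\end{equation}
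This leaves the role of the number of folds unsettled. The bound~\eqref{eqn:BB} deteriorates as folds are added, although one might expect averaging over $K$ folds to help, and perhaps to replace $m$ by $n=Km$.

We show that in the worst case additional folds neither hurt nor help. For any number of folds $K>1/\alpha$, and for $1\ll\log(1/\delta)\ll m$, the best possible bound in~\eqref{eqn:BB} is
\begin{equation}\label{eqn:optimal}
2\alpha+(1+\mathrm{o}(1))\sqrt{\frac{8\alpha(2/3-\alpha)\log(1/\delta)}{m}} .
\end{equation}
This follows from finite-sample upper and lower bounds that match over the whole upper tail. We also complete the negative results, by finding every limit law that $\aP$ can have under full conformal and under jackknife+.

\section{Background}

Throughout, $\alpha\in(0,1/2)$ is fixed and $\Xcal$ is a standard Borel space, such as $\R^d$. An algorithm $\alg$ maps a list of data points to a function $\muh:\Xcal\to\R$. It is \emph{symmetric} if its output does not depend on the order of the list. If $\alg$ is randomized, we condition on its random seeds as well as on $\Dn$ when defining $\aP$. Write $r=\lceil(1-\alpha)(n+1)\rceil$. Since $n-r=\lfloor\alpha(n+1)\rfloor-1$, every integer $N$ satisfies
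\begin{equation}\label{eqn:rounding}
N\le\alpha n-1\ \Longrightarrow\ N\le n-r\ \Longrightarrow\ N<\alpha n .
\end{equation}

\subsection{Distribution-free methods}

\subsubsection{Conformal prediction}
For each candidate $y$, full conformal prediction \citep{vovk2005} fits $\alg$ to $\Dn$ together with $(X_{n+1},y)$, and computes the $n+1$ absolute residuals. It places $y$ in $\Chn(X_{n+1})$ if the residual of $(X_{n+1},y)$ is at most the $r$-th smallest of them. If $\alg$ is symmetric, then $\E[\aP]\le\alpha$.

\subsubsection{Jackknife+ and CV+}
Let $n=Km$, and let the folds $S_1,\dots,S_K$ be the consecutive blocks of $m$ indices in $[n]=\{1,\dots,n\}$. Let $k(i)$ be the fold containing $i$, let $\muh_{-k}$ be the model fitted without fold $k$, and set $R_i=|Y_i-\muh_{-k(i)}(X_i)|$. The CV+ interval of \citet{barber2021}, a relative of cross-conformal prediction \citep{vovk2015}, is
\begin{multline*}
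\Chn(x)=\Big[\text{$r$-th largest of }\{\muh_{-k(i)}(x)-R_i\}_{i\in[n]},\\
\text{$r$-th smallest of }\{\muh_{-k(i)}(x)+R_i\}_{i\in[n]}\Big],
\end{multline*}
read as $\R$ if $r>n$. Jackknife+ is the case $m=1$. For symmetric $\alg$ it satisfies $\E[\aP]\le2\alpha$, and the factor $2$ in this marginal bound cannot be removed \citep[Theorems 1 and 2]{barber2021}.

\subsection{Marginal or conditional validity}

\paragraph{Training-conditional coverage}
For split conformal prediction, \citet{vovk2012} showed that $\aP$ rarely exceeds $\alpha$ by much. For the three methods above, the strongest results we know of that make no further assumptions are the following.

\begin{theorem}[{\citet[Theorems 2--4]{bian2023}}]\label{thm:BB}
CV+ satisfies~\eqref{eqn:BB} for every $P$ and $\alg$. For each of full conformal and jackknife+, if $n\ge2$ and the marginal $P_X$ is nonatomic, then some symmetric deterministic algorithm has
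\[\PP{\aP\ge1-n^{-2}}\ge\alpha-6\sqrt{\frac{\log n}{n}}.\]
\end{theorem}

Later work has obtained training-conditional guarantees by assuming that the algorithm is stable \citep{liang2023,amann2023,pournaderi2024}. We make no such assumption.

\paragraph{Other guarantees for cross-validation}
\citet{gasparin2025} and \citet{gasparin2026} refine cross-conformal prediction and jackknife+ through the theory of combining p-values, with marginal coverage as the goal. For the different problem of estimating a risk, \citet{blum1999} show that averaging over folds is no worse than using one holdout fold, and \citet{nachum2025} study when its mean squared error is no better, up to constants. Our results for CV+ are similar in spirit, but concern coverage and determine the exact tail exponent.

\section{Theoretical results}

We begin with full conformal and jackknife+. Call a law $\nu$ on $[0,1]$ \emph{attainable} for a method under $P$ if there are symmetric deterministic algorithms $\alg_n$ for which $\aP$ converges in distribution to $\nu$ as $n\to\infty$. Theorem~\ref{thm:BB} and the marginal guarantee show that $\mathrm{Bernoulli}(\alpha)$ is attainable for full conformal. In fact the mean is the only constraint.

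\begin{theorem}\label{thm:full}
Let $P_X$ be nonatomic. A law on $[0,1]$ is attainable for full conformal if and only if its mean is at most $\alpha$.
\end{theorem}

For jackknife+, the failure probability in Theorem~\ref{thm:BB} can be doubled.

\begin{theorem}\label{thm:jack}
Let $P_X$ be nonatomic.
\begin{itemize}
\item[(a)] For each $n\ge2$, there is a symmetric deterministic algorithm for which jackknife+ has
\[\PP{\aP\ge1-n^{-2}}\ge2\alpha-3\sqrt{\frac{\log n}{n}}.\]
\item[(b)] A law on $[0,1]$ is attainable for jackknife+ if and only if its mean is at most $2\alpha$.
\end{itemize}
\end{theorem}
\noindent By Markov's inequality the probability in (a) is at most $2\alpha/(1-n^{-2})$, so the constant $2\alpha$ is optimal.

Our main results concern CV+. For $\beta\in[2\alpha,1]$, define
\[I(\beta)=\sup_{\lambda>0}\left\{-\lambda\alpha-\log\left(1-\beta+\beta\,\frac{1-e^{-\lambda}}{\lambda}\right)\right\}.\]

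\begin{theorem}\label{thm:upper}
For all $K\ge2$ and $m\ge1$, every distribution $P$, and every algorithm $\alg$, CV+ satisfies
\[\PP{\aP\ge\beta}\le e^{-mI(\beta)}\quad\text{for all }\beta\in[2\alpha,1].\]
In particular, for $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eqn:explicit}
\aP\le2\alpha+\min\left\{\sqrt{\frac{2\log(1/\delta)}{m}},\ \sqrt{\frac{16\alpha\log(1/\delta)}{3m}}+\frac{8\log(1/\delta)}{3m}\right\}.
\end{equation}
\end{theorem}
\noindent The bound~\eqref{eqn:explicit} is always smaller than the one in~\eqref{eqn:BB}. For instance, with $\alpha=0.1$, $\delta=0.05$, $K=20$ and $m=500$, it equals $0.273$ rather than $0.355$. The next theorem shows that the rate $I$ cannot be improved.

\begin{theorem}\label{thm:lower}
There are constants $C$ and $n_0$, depending only on $\alpha$, with the following property. Let $K>1/\alpha$ and $m\ge1$ satisfy $Km\ge n_0$, let $\beta\in[2\alpha,1)$, and let $P_X$ be nonatomic. Then there is a deterministic algorithm for which CV+ has
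\[\PP{\aP\ge\beta}\ge\exp\left\{-\left(\sqrt{mI(\beta)}+C\right)^2\right\}.\]
\end{theorem}
\noindent The statement is false for $K\le1/\alpha$, as we explain after the proof of Theorem~\ref{thm:upper}.

Theorem~\ref{thm:lower} concerns the class of all algorithms, which is the class covered by~\eqref{eqn:BB} and by Theorem~\ref{thm:upper}. Its algorithm uses the order of the input to recognize the folds. For symmetric algorithms, we prove a lower bound with a somewhat larger exponent. Let $\kl(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.

\begin{theorem}\label{thm:sym}
Let $\beta\in(2\alpha,1)$ and $\gamma>0$. There are constants $c_*>0$ and $K_*$, depending only on $(\alpha,\beta,\gamma)$, such that for all $K\ge K_*$, all $m\ge1$, and all $P$ with $P_X$ nonatomic, there is a symmetric deterministic algorithm for which CV+ has
\[\PP{\aP\ge\beta}\ge c_*\,e^{-m(\kl(2\alpha,\beta)+\gamma)}.\]
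\end{theorem}
\noindent As $\beta\downarrow2\alpha$, the ratio $\kl(2\alpha,\beta)/I(\beta)$ tends to $(4-6\alpha)/(3-6\alpha)$, which is about $1.42$ for $\alpha=0.1$.

Together, these theorems determine when CV+ has a training-conditional guarantee, and what the best guarantee is.

\begin{corollary}\label{cor:CV}
Consider CV+ along any sequence of pairs $(K,m)$ with $Km\to\infty$.
\begin{itemize}
\item[(a)] For fixed $\beta\in(2\alpha,1)$, we have $\sup_{P,\alg}\PP{\aP\ge\beta}\to0$ if and only if $m\to\infty$. The same is true if the supremum is restricted to symmetric algorithms.
\item[(b)] Suppose that $K>1/\alpha$, $\delta\to0$, and $\log(1/\delta)/m\to0$. Then the smallest $\beta$ such that $\PP{\aP\le\beta}\ge1-\delta$ for all $P$ and $\alg$ is given by~\eqref{eqn:optimal}.
\end{itemize}
\end{corollary}
\noindent By comparison, the error term in~\eqref{eqn:BB} vanishes only when $m/\log K\to\infty$.

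\section{Proofs}

We first describe the ideas. CV+ can have large miscoverage only if the holdout residuals are unusually small, on average over the folds. For a single fold this has probability about $e^{-mI(\beta)}$, and convexity gives the same bound for the average. For the lower bound, all $K$ folds must be unlucky at once, at the price of only one. Our algorithm searches a long list of candidate models until it finds one for which the $K-1$ folds that it sees are unlucky. We arrange that, with probability about $e^{-mI(\beta)}$, all $K$ runs stop at the same candidate. Each run then deduces the role of its missing fold, and this lets the $K$ models coordinate how they rank the test point.

\subsection{Tools for the constructions}

\paragraph{Marks}
If $P_X$ is nonatomic, every law on a standard Borel space is the image of $P_X$ under a measurable map. We may therefore give each $x$ countably many \emph{marks}, which are fixed functions of $x$ having any prescribed joint law when $x$ is drawn from $P_X$. Distinct marks are independent unless we say otherwise.

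\paragraph{Score rules}
A \emph{score rule} $h$ assigns to each list $T$ of $n-m$ feature vectors a function $h_T:\Xcal\to[1,\infty)$. Let $T_k=(X_i:i\in[n]\setminus S_k)$, and define
\[N=\sum_{i=1}^n\One{h_{T_{k(i)}}(X_i)\ge h_{T_{k(i)}}(X_{n+1})},\qquad A_h=\PP{N\le n-r\mid\Dn}.\]
For $\Lambda>0$, let $\alg_\Lambda$ be the algorithm that returns $\Lambda h_T$ when given data with features $T$. It is deterministic, and it is symmetric if $h_T$ ignores the order of $T$. Very large predictions are also used in the counterexamples of \citet{barber2021} and \citet{bian2023}.

\begin{lemma}\label{lem:scale}
For CV+ run with $\alg_\Lambda$, and any $\beta$,
\[\liminf_{\Lambda\to\infty}\PP{\aP>\beta}\ge\PP{A_h>\beta}.\]
If the $n$ comparisons defining $N$ almost surely involve no ties, then $\E|\aP-A_h|\to0$ as $\Lambda\to\infty$.
\end{lemma}
\begin{proof}
Fix all $n+1$ data points. For large $\Lambda$, we have $\muh_{-k(i)}(X_{n+1})+R_i\ge\Lambda$ and
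\[\muh_{-k(i)}(X_{n+1})-R_i=\Lambda\big(h_{T_{k(i)}}(X_{n+1})-h_{T_{k(i)}}(X_i)\big)+Y_i .\]
If $N\le n-r$, at least $r$ of the displayed values tend to $+\infty$, so $Y_{n+1}$ is eventually not covered. If $N>n-r$ and there are no ties, the endpoints of the interval tend to $-\infty$ and $+\infty$, so $Y_{n+1}$ is eventually covered. The first claim follows from Fatou's lemma, applied over the test point and then over $\Dn$. The second follows from bounded convergence.
\end{proof}

\paragraph{Leave-one-out sums}
Write $\fr{t}$ for the fractional part of $t$. The next fact gives a continuous version of the modular ``clock'' of \citet{bian2023}.

\begin{lemma}\label{lem:torus}
If $d\ge2$ and $\theta_1,\dots,\theta_d$ are i.i.d.\ uniform on $[0,1)$, then so are the variables $\langle\sum_{i\ne j}\theta_i\rangle$, $j\in[d]$.
\end{lemma}
\begin{proof}
The integer matrix with zero diagonal and all other entries one has determinant $\pm(d-1)\ne0$. It defines a continuous surjective homomorphism of the torus $(\R/\mathbb{Z})^d$, and such a map preserves Haar measure.
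\end{proof}

Given uniform marks $\phi$ and $\xi$, we will use the function
\begin{equation}\label{eqn:u}
u_T(x)=\Big\langle\xi(x)+\sum_{x'\in T}\phi(x')\Big\rangle .
\end{equation}
By Lemma~\ref{lem:torus}, applied to the sums over the folds, the $K$ shifts $\langle\sum_{x'\in T_k}\phi(x')\rangle$ are i.i.d.\ uniform. They reorder the points afresh in each fold, much as the random signs do in the proof of \citet[Theorem 2]{barber2021}.

\subsection{Proofs for CV+}

Let $w_\beta(u)=(1-u/\beta)_+$ and $\psi_\beta(\lambda)=\log\E e^{-\lambda w_\beta(U)}$, where $U\sim\mathrm{Unif}[0,1]$. Direct integration gives $I(\beta)=\sup_{\lambda\ge0}\{-\lambda\alpha-\psi_\beta(\lambda)\}$. Also set
\[j_0=\lfloor1/\alpha\rfloor+1,\qquad\kappa=\alpha-1/j_0,\qquad\eps=\kappa/\sqrt m,\qquad a=\alpha-\eps .\]
Then $j_0\ge3$, $0<\kappa\le1/(2j_0)$, and $a\ge1/j_0$. The following two lemmas are proved at the end of this subsection.

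\begin{lemma}\label{lem:rate}
The function $I$ is finite and continuous on $[2\alpha,1]$, and
\[I(\beta)\ge(\beta-2\alpha)^2\max\left\{\frac12,\frac3{8\beta}\right\},\qquad
\lim_{\beta\downarrow2\alpha}\frac{I(\beta)}{(\beta-2\alpha)^2}=\frac1{8\alpha(2/3-\alpha)}.\]
\end{lemma}

\begin{lemma}\label{lem:tilt}
Let $\beta\in[2\alpha,1]$, and let $\Fh$ be the empirical CDF of $m\ge1$ i.i.d.\ $\mathrm{Unif}[0,1]$ variables. There is a CDF $F$ on $[0,1]$ with a positive nondecreasing density such that $\beta^{-1}\int_0^\beta F(u)\,du=a$ and
\[p:=\PP{\sup_{u}\big(\Fh(u)-F(u)\big)\le\frac\eps4}\ge\exp\left\{-mI(\beta)-C_1\big(1+\sqrt{mI(\beta)}\big)\right\},\]
where $C_1$ depends only on $\alpha$.
\end{lemma}

We also need a published result on complete mixability. Results of this kind underlie the sharp rules for averaging p-values of \citet{vovk2020}.

\begin{lemma}[\citet{wang2011}]\label{lem:mix}
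Let $j\ge2$, and let $\nu$ be a law on $[0,b]$ with a nonincreasing density and mean at least $b/j$. Then there are $j$ random variables, each with law $\nu$, whose sum is almost surely constant.
\end{lemma}

The proof of the upper bound adapts the argument behind the factor $2$ for averaged p-values \citep{ruschendorf1982,vovk2020}, and then uses the convexity argument of \citet[Section 5]{hoeffding1963}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the random seeds, if there are any. Let $s_k(x,y)=|y-\muh_{-k}(x)|$. For $i\in S_k$, define
\[V_i=P\{z:s_k(z)>R_i\}+W_i\cdot P\{z:s_k(z)=R_i\},\]
where the $W_i$ are auxiliary i.i.d.\ uniform variables. This is a randomized probability integral transform. Given the data outside $S_k$, the variables $(V_i)_{i\in S_k}$ are therefore i.i.d.\ uniform.

Let $G=\{(x,y):y\notin\Chn(x)\}$, and suppose that $b:=P(G)=\aP\ge\beta$. Each $z\in G$ has $s_{k(i)}(z)>R_i$ for at least $r$ indices $i$. By~\eqref{eqn:rounding}, it follows that $\sum_i\One{s_{k(i)}(z)\le R_i}\le\alpha n$. Integrating over $z\in G$ gives
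\[\alpha nb\ge\sum_{i=1}^nP\{z\in G:s_{k(i)}(z)\le R_i\}\ge\sum_{i=1}^n(b-V_i)_+\ge b\sum_{i=1}^nw_\beta(V_i).\]
With $H_k=\sum_{i\in S_k}w_\beta(V_i)$, we have shown that $\aP\ge\beta$ implies $K^{-1}\sum_kH_k\le\alpha m$. For any $\lambda\ge0$, the inequalities of Markov and Jensen now give
\[\PP{\aP\ge\beta}\le e^{\lambda\alpha m}\,\E e^{-\lambda K^{-1}\sum_kH_k}\le\frac{e^{\lambda\alpha m}}K\sum_{k=1}^K\E e^{-\lambda H_k}=e^{m(\lambda\alpha+\psi_\beta(\lambda))}.\]
Optimizing over $\lambda$ proves the first claim.

For~\eqref{eqn:explicit}, write $t=\log(1/\delta)$ and $x=8t/(3m)$. By Lemma~\ref{lem:rate}, a level $\beta\in[2\alpha,1]$ has $mI(\beta)\ge t$ if either $(\beta-2\alpha)^2\ge2t/m$ or $(\beta-2\alpha)^2\ge x\beta$. These hold for $\beta=2\alpha+\sqrt{2t/m}$ and for $\beta=2\alpha+\sqrt{2\alpha x}+x$, respectively. For levels above one there is nothing to prove.
\end{proof}

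This proof also explains the condition on $K$ in Theorem~\ref{thm:lower}. If $K\le1/\alpha$, then $m\ge\alpha n>n-r$, so every $z$ with $s_1(z)\le\min_{i\in S_1}R_i$ is covered. Hence $\aP\le\max_{i\in S_1}V_i$, and $\PP{\aP\ge\beta}\le1-\beta^m$. This tends to zero as $\beta\uparrow1$, whereas $I(\beta)$ stays bounded.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $n_0=16/\kappa^2$, and note that $K\ge j_0$. For each $\beta\in[2\alpha,1)$, we will construct a score rule with
\begin{equation}\label{eqn:goal}
\PP{A_h\ge\beta}\ge\exp\left\{-\big(\sqrt{mI(\beta)}+C_2\big)^2\right\},
\end{equation}
where $C_2$ depends only on $\alpha$. This suffices. Indeed, by continuity there is a $\beta'\in(\beta,1)$ with $\sqrt{mI(\beta')}<\sqrt{mI(\beta)}+1$. Applying~\eqref{eqn:goal} at $\beta'$, and then Lemma~\ref{lem:scale}, proves the theorem with $C=C_2+1$.

Write $I=I(\beta)$, take $F$ and $p$ from Lemma~\ref{lem:tilt}, and set
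\[\eta=\frac{\kappa}{100(1+\sqrt{mI})},\qquad K_0=\lfloor\eta K\rfloor .\]
Note that $1/\eta\ge200j_0$.

\medskip\noindent\emph{Step 1: colors and a coupling.}
We have $K-2K_0\ge j_0$. This is clear if $K_0=0$, and otherwise $K-2K_0\ge K/2\ge1/(2\eta)$. We can therefore write $K-2K_0=Lj_0+j_1$, with integers $L\ge0$ and $j_0\le j_1<2j_0$. Introduce a set of colors $c$ with multiplicities $K_c$, consisting of
\begin{itemize}
\item a group of $j_1$ \emph{tilted} colors, each of multiplicity $1$;
\item if $L\ge1$, a second group of $j_0$ tilted colors, each of multiplicity $L$;
\item two \emph{plain} colors $+$ and $-$, each of multiplicity $K_0$ (possibly zero).
\end{itemize}
The multiplicities sum to $K$, and there are at most $3j_0$ tilted colors.

If $U$ is uniform on $[0,\beta]$, then $F(U)$ has a nonincreasing density on $[0,F(\beta)]$, because $F$ is convex and strictly increasing. Its mean is $a\ge F(\beta)/j_0$. Apply Lemma~\ref{lem:mix} to each group of tilted colors, and transform back by $F^{-1}$. Adding an antithetic pair for the plain colors, we obtain a vector $(U_c)_c$ with $\mathrm{Unif}[0,\beta]$ coordinates such that
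\begin{equation}\label{eqn:mix}
\sum_{c\text{ tilted}}K_cF(U_c)=(K-2K_0)a,\qquad U_++U_-=\beta .
\end{equation}
Let $\Pi$ be the law that draws this vector with probability $\beta$, and otherwise sets all coordinates equal to a single $\mathrm{Unif}[\beta,1]$ variable. Under $\Pi$, each coordinate is uniform on $[0,1]$, and~\eqref{eqn:mix} holds with probability at least $\beta$.

\medskip\noindent\emph{Step 2: the score rule.}
For each $\ell=1,2,\dots$, give every $x$ three marks: a vector $(U_{\ell,c}(x))_c$ with law $\Pi$, a fair sign, and a \emph{proposal}. The proposal equals each tilted color $c$ with probability $K_c/(2K)$, and is empty otherwise.

For a block $B$ of $m$ points, let $\Fh_{\ell,c,B}$ be the empirical CDF of $(U_{\ell,c}(x))_{x\in B}$. Define the \emph{$\ell$-color} of $B$ as follows. It is $c$ if the $\ell$-th proposal of the first point of $B$ is $c$ and $\sup_u(\Fh_{\ell,c,B}(u)-F(u))\le\eps/4$. In all other cases, it is the $\ell$-th sign of the first point of $B$. The $\ell$-colors of the folds are i.i.d.\ over folds and over $\ell$, with probabilities
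\[p_c=\frac{pK_c}{2K}\ \text{ for tilted }c,\qquad p_+=p_-\in[1/4,1/2].\]

Let $\mathbf K=(K_c)_c$, and let $e_c$ denote the unit vectors. Given a list $T$, cut it into $K-1$ consecutive blocks of size $m$. Find the first $\ell$ for which the vector of $\ell$-color counts of these blocks equals $\mathbf K-e_c$ for some $c$. For this $\ell$ and $c$, set
\[h_T(x)=2-U_{\ell,c}(x).\]
If there is no such $\ell$, set $h_T=1$.

\medskip\noindent\emph{Step 3: the probability that all runs agree.}
Let $\mathbf M_\ell$ be the vector of $\ell$-color counts of all $K$ folds. Call $\ell$ \emph{exact} if $\mathbf M_\ell=\mathbf K$. Call it \emph{near} if $\mathbf M_\ell=\mathbf K-e_c+e_{c'}$ for some colors $c,c'$, possibly equal. On input $T_k$, the search can stop only at a near index, and it does stop if it reaches an exact one. Consequently, if the first near index $\ell$ is exact, then
\begin{equation}\label{eqn:agree}
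h_{T_k}=2-U_{\ell,c_k}\ \text{ for every }k,\quad\text{where $c_k$ is the $\ell$-color of fold $k$}.
\end{equation}
For a fixed $\ell$, the multinomial formula gives
\[\frac{\PP{\ell\text{ near}}}{\PP{\ell\text{ exact}}}=1+\sum_{c\ne c'}\frac{K_c}{p_c}\cdot\frac{p_{c'}}{K_{c'}+1}.\]
Since $K_0+1\ge\eta K$, we have
\[\sum_c\frac{K_c}{p_c}\le\frac{6j_0K}p+8K_0\le\frac{(6j_0+1)K}{p},\qquad
\sum_c\frac{p_c}{K_c+1}\le\frac{3j_0}{2K}+\frac1{\eta K}\le\frac2{\eta K}.\]
The factors of $K$ cancel in the product, so the ratio above is at most $13j_0/(\eta p)$. This cancellation is the purpose of the plain colors.

We also need to control the folds that receive a plain color. Fix $\ell$, let $\Fh_k$ be the empirical CDF of $(U_{\ell,c_k}(X_i))_{i\in S_k}$, and put $\Delta_k=\sup_{u\in[0,1]}|\Fh_k(u)-u|$. For a fixed coordinate $c$, the Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart1990} bounds the mean of this supremum by $\int_0^\infty2e^{-2mt^2}dt=\sqrt{\pi/(2m)}$. The folds are independent, and each plain color has probability at least $1/4$. Given all the $\ell$-colors, a fold with a plain color therefore has $\Delta_k$ of conditional mean at most $4\sqrt{\pi/(2m)}\le6/\sqrt m$. By Markov's inequality, given that $\ell$ is exact,
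\begin{equation}\label{eqn:plain}
\sum_{k:\,c_k\text{ plain}}\Delta_k\le\frac{24K_0}{\sqrt m}\le0.24K\eps
\end{equation}
with probability at least $1/2$.

Let $\Ecal$ be the event that the first near index is exact and satisfies~\eqref{eqn:plain}. It depends only on $\Dn$. Since the marks are i.i.d.\ over $\ell$,
\[\PP{\Ecal}\ge\frac{\PP{\ell\text{ exact}}}{2\,\PP{\ell\text{ near}}}\ge\frac{\eta p}{26j_0}.\]
By Lemma~\ref{lem:tilt} and the bound $\eta\ge(\kappa/100)e^{-\sqrt{mI}}$, this is at least the right-hand side of~\eqref{eqn:goal} for a suitable $C_2$.

\medskip\noindent\emph{Step 4: miscoverage on $\Ecal$.}
Fix a training set in $\Ecal$, with first near index $\ell$. The test point is independent of $\Dn$, so the vector $U_c=U_{\ell,c}(X_{n+1})$ has law $\Pi$ and satisfies~\eqref{eqn:mix} with probability at least $\beta$. Suppose that it does. Exactly $K_c$ folds have color $c$, so~\eqref{eqn:agree} and~\eqref{eqn:plain} give
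\begin{align*}
\frac Nm=\sum_{k=1}^K\Fh_k(U_{c_k})
&\le\sum_{c\text{ tilted}}K_c\Big(F(U_c)+\frac\eps4\Big)+K_0(U_++U_-)+0.24K\eps\\
&\le Ka+2K_0(\beta/2-a)+0.49K\eps .
\end{align*}
By Lemma~\ref{lem:rate}, $\beta/2-a\le\sqrt{I/2}+\eps\le(1+\sqrt{mI})/\sqrt m$. Hence $2K_0(\beta/2-a)\le0.02K\eps$. It follows that
\[N\le n(a+0.51\eps)\le\alpha n-n\eps/4\le\alpha n-1,\]
because $n\eps\ge\kappa\sqrt n\ge4$. By~\eqref{eqn:rounding}, $A_h\ge\beta$ on $\Ecal$, which proves~\eqref{eqn:goal}.
\end{proof}

A symmetric algorithm cannot see the folds, so the next construction searches on the basis of total counts.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Choose $b\in(0,2\alpha)$ and $\beta'\in(\beta,1)$ with $\kl(b,\beta')<\kl(2\alpha,\beta)+\gamma/2$. Set $\eta=(2\alpha-b)/8$, $n_*=\lfloor bn\rfloor$, and
\[\mathcal J=\left\{j\in\{0,\dots,m\}:|j-n_*/K|\le\sqrt{m/\eta}\right\}.\]
Give each $x$ marks $B_\ell(x)\sim\mathrm{Bernoulli}(\beta')$ for $\ell\ge1$, together with the marks in~\eqref{eqn:u}. Say that $T$ \emph{accepts} $\ell$ if $n_*-\sum_{x\in T}B_\ell(x)\in\mathcal J$. Let $\ell(T)$ be the first accepted index, or $1$ if there is none, and define the symmetric rule
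\[h_T(x)=1+B_{\ell(T)}(x)+u_T(x).\]

Call $\ell$ \emph{good} if $\sum_{i\le n}B_\ell(X_i)=n_*$ and all but at most $\eta K$ of the lists $T_k$ accept $\ell$. Given the first condition, the sum of $B_\ell$ over a fold is hypergeometric, with mean $n_*/K$ and variance at most $m/4$. It lies outside $\mathcal J$ with probability at most $\eta/4$. By Markov's inequality, $\ell$ is thus good with probability at least $3\pi_0/4$, where $\pi_0=\PP{\Bin(n,\beta')=n_*}$.

Let $\pi_1>0$ be the probability that $T_k$ accepts a given index. Splitting the total into fold $k$ and the rest shows that $\pi_0\ge\pi_1p_*$, where
\[p_*=\min_{j\in\mathcal J}\PP{\Bin(m,\beta')=j}\ge\min_{j\in\mathcal J}\frac{e^{-m\,\kl(j/m,\beta')}}{m+1}\ge c_1e^{-m(\kl(2\alpha,\beta)+\gamma)}.\]
Here $c_1>0$ does not depend on $K$ or $m$, since $|j/m-b|\le(\eta m)^{-1/2}+1/m$ on $\mathcal J$ and $\kl(\cdot,\beta')$ is continuous on $[0,1]$.

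Let $\Ecal_\ell$ be the event that $\ell$ is good and that at most $\eta K$ of the lists $T_k$ accept some earlier index. These events are disjoint, because $\eta<1/2$. By independence over $\ell$ and Markov's inequality,
\[\sum_{\ell\ge1}\PP{\Ecal_\ell}\ge\frac{3\pi_0}4\sum_{\ell\ge1}\left(1-\frac{(\ell-1)\pi_1}\eta\right)_+\ge\frac{3\pi_0}4\cdot\frac\eta{2\pi_1}\ge\frac{3\eta p_*}8 .\]

On $\Ecal_\ell$, we have $\ell(T_k)=\ell$ for all but at most $2\eta K$ folds. If also $B_\ell(X_{n+1})=1$, then
\[N\le2\eta n+\sum_{k=1}^K\sum_{i\in S_k}B_\ell(X_i)\One{u_{T_k}(X_i)\ge u_{T_k}(X_{n+1})}.\]
Condition on all the Bernoulli marks and on $\xi(X_{n+1})$. The $K$ inner sums are then independent and lie in $[0,m]$, and their total has mean $n_*/2$. By Chebyshev's inequality, except with probability $1/(4K\eta^2)$,
\[N\le(b/2+3\eta)n=\alpha n-\eta n .\]
For $K\ge1/\eta$, this implies $N\le n-r$. Therefore $\E[(\beta'-A_h)_+\mid\Ecal_\ell]\le1/(4K\eta^2)$. If $K_*$ is large enough, it follows that $A_h>\beta$ with probability at least $1/2$ given $\Ecal_\ell$. Thus $\PP{A_h>\beta}\ge3\eta p_*/16$, and Lemma~\ref{lem:scale} completes the proof with $c_*=\eta c_1/8$.
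\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CV}]
For (a), if $m\to\infty$, apply Theorem~\ref{thm:upper}. Otherwise $m$ is bounded and $K\to\infty$ along a subsequence, and Theorem~\ref{thm:sym} applies.

For (b), let $t=\log(1/\delta)$, fix $s>0$, and take $\beta=2\alpha+s\sqrt{8\alpha(2/3-\alpha)t/m}$. Lemma~\ref{lem:rate} gives $mI(\beta)=(s^2+\mathrm o(1))t$. Since $t\to\infty$, Theorems~\ref{thm:upper} and~\ref{thm:lower} yield $\sup_{P,\alg}\PP{\aP\ge\beta}=\delta^{s^2+\mathrm o(1)}$. This is eventually below $\delta$ if $s>1$, and above $\delta$ if $s<1$.
\end{proof}

It remains to prove the two supporting lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Let $Q_\lambda$ be the law on $[0,1]$ with density $\exp\{-\lambda w_\beta(u)-\psi_\beta(\lambda)\}$. Under $Q_\lambda$, the variable $w_\beta(U)$ has mean $-\psi_\beta'(\lambda)$ and variance $\psi_\beta''(\lambda)$. Given that it is positive, it has a truncated exponential law with rate $\lambda$, so its mean is at most $1/\lambda$. Its variance is positive and jointly continuous in $(\beta,\lambda)$. Hence, for some $v_0>0$ depending only on $\alpha$, and all $\beta\in[2\alpha,1]$,
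\begin{equation}\label{eqn:psi}
-\psi_\beta'(\lambda)\le1/\lambda\ \text{ for }\lambda>0,\qquad\psi_\beta''(\lambda)\ge v_0\ \text{ for }\lambda\in[0,j_0].
\end{equation}
In particular, the supremum defining $I(\beta)$ is attained in $[0,j_0]$, which gives finiteness and continuity.

For uniform $U$, the first two moments of $w_\beta(U)$ are $\beta/2$ and $\beta/3$. Hoeffding's lemma, and the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$, give
\[\psi_\beta(\lambda)\le-\lambda\beta/2+\lambda^2\min\{1/8,\beta/6\}.\]
Optimizing over $\lambda$ yields the lower bound on $I$.

Finally, by~\eqref{eqn:psi} the maximizing $\lambda$ is at most $(\beta/2-\alpha)/v_0$, which tends to zero as $\beta\downarrow2\alpha$. A second-order Taylor expansion then gives $I(\beta)\sim(\beta/2-\alpha)^2/(2\psi_{2\alpha}''(0))$, and $\psi_{2\alpha}''(0)=2\alpha/3-\alpha^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
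Since $1/j_0\le a<\beta/2$, by~\eqref{eqn:psi} there is a $\lambda\in(0,j_0]$ with $-\psi_\beta'(\lambda)=a$. Let $F$ be the CDF of $Q_\lambda$. Its density is positive and nondecreasing, and $\beta^{-1}\int_0^\beta F(u)\,du=\E_{Q_\lambda}w_\beta(U)=a$. The function $s\mapsto-sa-\psi_\beta(s)$ vanishes at $0$, is maximized at $\lambda$, and is $v_0$-strongly concave on $[0,\lambda]$. Writing $I=I(\beta)$, we obtain
\begin{equation}\label{eqn:lambda}
\frac{v_0\lambda^2}2\le-\lambda a-\psi_\beta(\lambda)\le I+\lambda\eps,\qquad\text{and so}\qquad\lambda\sqrt m\le\sqrt{\frac{2mI}{v_0}}+\frac{2\kappa}{v_0}.
\end{equation}

Suppose for the moment that the sample $U_1,\dots,U_m$ is drawn from $Q_\lambda$. As $F$ is continuous, the probability that $\sup_u(\Fh(u)-F(u))\le\kappa/(4\sqrt m)$ depends only on $\kappa$ and $m$. It is positive for every $m$, since the event holds when all $F(U_i)\ge1-\eps/4$. By Smirnov's limit theorem for the one-sided Kolmogorov--Smirnov statistic, it tends to $1-e^{-\kappa^2/8}$ as $m\to\infty$. It is therefore at least some $q_0>0$ that depends only on $\alpha$. By Chebyshev's inequality, $\sum_iw_\beta(U_i)\ge ma-\sqrt{m/q_0}$ except with probability $q_0/4$.

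Both events thus hold with probability at least $q_0/2$ under $Q_\lambda^m$. On their intersection, the density of the uniform law on $[0,1]^m$ with respect to $Q_\lambda^m$ is
\[\exp\Big\{\lambda\sum_iw_\beta(U_i)+m\psi_\beta(\lambda)\Big\}\ge\exp\left\{-mI-\lambda\sqrt m\,\big(\kappa+q_0^{-1/2}\big)\right\},\]
by the first part of~\eqref{eqn:lambda}. So $p$ is at least $q_0/2$ times the right-hand side, and the second part of~\eqref{eqn:lambda} finishes the proof.
\end{proof}

\subsection{Proofs for full conformal and jackknife+}

The conditions on the mean in Theorems~\ref{thm:full} and~\ref{thm:jack}(b) are necessary, by the marginal guarantees. By a diagonal argument, the set of attainable laws is closed under weak convergence. For sufficiency, it is therefore enough to treat a dense set of laws.

Give each $x$ uniform marks $\theta(x)$ and $v(x)$, and define
\[t_j=\Big\langle\sum_{i\in[n+1]\setminus\{j\}}\theta(X_i)\Big\rangle,\qquad v_j=v(X_j),\qquad j\in[n+1].\]
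By Lemma~\ref{lem:torus}, the pairs $(t_j,v_j)$ are i.i.d.\ uniform on the unit square. Note that $t_{n+1}$ is a function of $\Dn$, while $v_{n+1}$ is independent of $\Dn$.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\nu$ have mean $\tau<\alpha$ and quantile function $g$. Given $n+1$ data points with distinct features, let the algorithm return
\[\muh(x_j)=y_j+\One{v(x_j)<g\Big(\Big\langle\sum_{i\ne j}\theta(x_i)\Big\rangle\Big)},\qquad j\in[n+1],\]
and $\muh=0$ elsewhere. If the features are not distinct, which has probability zero, it returns $\muh=0$. This algorithm is symmetric.

For every candidate $y$, the residuals are $\One{v_j<g(t_j)}$, which are i.i.d.\ $\mathrm{Bernoulli}(\tau)$. The prediction set is empty if $v_{n+1}<g(t_{n+1})$ and at most $\lfloor\alpha(n+1)\rfloor$ residuals equal one. Otherwise it is $\R$. Since $\tau<\alpha$, the second condition holds with probability tending to one. Hence $\E|\aP-g(t_{n+1})|\to0$, and $g(t_{n+1})$ has law $\nu$.
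\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
Here $T_i$ is the list of training features without $X_i$. Define $t_T(x)=\langle\theta(x)+\sum_{x'\in T}\theta(x')\rangle$, so that
\begin{equation}\label{eqn:swap}
t_{T_i}(X_i)=t_{n+1},\qquad t_{T_i}(X_{n+1})=t_i .
\end{equation}
With $u_T$ as in~\eqref{eqn:u}, the pairs $(u_{T_i}(X_i),u_{T_i}(X_{n+1}))$, $i\in[n]$, are i.i.d.\ uniform on the unit square, as one sees by conditioning on $\xi(X_{n+1})$. They are independent of all the $(t_j,v_j)$.

\medskip\noindent\emph{Part (a).}
We may assume that the claimed bound is positive, which forces $n\ge31$. Put $q=2\alpha-2/n-\sqrt{6\log n/n}$, which is then positive, and define
\[h_T(x)=\begin{cases}1+u_T(x),&\text{if }t_T(x)<q,\\2,&\text{otherwise.}\end{cases}\]
Let $\Ecal=\{t_{n+1}<q\}$, an event of probability $q$ determined by $\Dn$. By~\eqref{eqn:swap}, on $\Ecal$ the index $i$ contributes to $N$ exactly when $t_i<q$ and $u_{T_i}(X_i)\ge u_{T_i}(X_{n+1})$. Given $\Ecal$, we thus have $N\sim\Bin(n,q/2)$. By~\eqref{eqn:rounding} and Hoeffding's inequality,
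\[\E[1-A_h\mid\Ecal]\le\PP{N>\alpha n-1\mid\Ecal}\le n^{-3}.\]
Markov's inequality then gives
\[\PP{A_h>1-n^{-2}}\ge q-\frac1n>2\alpha-3\sqrt{\frac{\log n}n},\]
where the last step uses $n\ge31$. Now apply Lemma~\ref{lem:scale}.

\medskip\noindent\emph{Part (b).}
First let $\nu$ put mass $1-q$ at $\beta_0$ and mass $q$ at $\beta_1\ge\beta_0$, and have mean $\tau\in(0,2\alpha)$. Define the \emph{type} of a pair $(t,v)$ to be $(b,d)$, where $b=\One{t<q}$, and $d=1,2,3$ according to whether $v<\beta_0$, $\beta_0\le v<\beta_1$, or $v\ge\beta_1$. Define a level $L_T(x)$ from the type of $(t_T(x),v(x))$:
\[\begin{array}{c|ccccc}
\text{type}&(1,1)&(0,1)&(0,2)&(1,2)&(0,3)\text{ or }(1,3)\\\hline
L_T(x)&2+4\cdot\One{u_T(x)\ge1/2}&5&4&3&1
\end{array}\]
Choose $\rho\in[0,1)$ such that
\begin{equation}\label{eqn:rho}
\frac\rho2+(1-\rho)\frac\tau2<\alpha<\frac\rho2+(1-\rho)\tau .
\end{equation}
To do so, take $\rho$ just below the point of $(0,1)$ at which the left-hand side equals $\alpha$. With one more uniform mark $\omega$, define
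\[h_T(x)=\begin{cases}1+u_T(x),&\text{if }\langle\sum_{x'\in T}\omega(x')\rangle<\rho,\\L_T(x)+u_T(x),&\text{otherwise.}\end{cases}\]
The comparisons defining $N$ almost surely involve no ties.

Let $(b_j,d_j)$ be the type of $(t_j,v_j)$. Call $j$ \emph{flagged} if this type is $(0,1)$, $(1,1)$ or $(1,2)$, that is, if $v_j<\beta_{b_j}$. This has probability $\tau$. Consider the comparison between $i$ and $n+1$, and say that the point with the larger value of $h_{T_i}$ wins. If $h_{T_i}$ is given by its first case, each wins with probability $1/2$. In the second case, by~\eqref{eqn:swap}, the two points exchange first coordinates: $X_i$ is scored with type $(b_{n+1},d_i)$, and $X_{n+1}$ with type $(b_i,d_{n+1})$. We have the following two facts.
\begin{itemize}
\item \emph{If both are flagged, each wins with probability $1/2$.} If their original types are equal, this holds by symmetry. If not, then after the exchange one has type $(1,1)$, and the other has type $(0,1)$, $(0,2)$ or $(1,2)$. The former wins exactly when its level is $6$.
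\item \emph{If exactly one is flagged, it wins.} This is clear if the unflagged point has $d=3$. Otherwise the unflagged point has original type $(0,2)$. The flagged point is then scored as $(0,1)$ against $(0,2)$ or $(1,2)$, or as $(0,2)$ against $(1,2)$.
\end{itemize}
By Lemma~\ref{lem:torus}, the $n$ indicators that make up $N$ are i.i.d.\ given $(b_{n+1},d_{n+1})$. Their mean equals the left-hand side of~\eqref{eqn:rho} if $n+1$ is flagged, and is at least the right-hand side otherwise. By the law of large numbers, the events $\{N\le n-r\}$ and $\{v_{n+1}<\beta_{b_{n+1}}\}$ differ with probability tending to zero. Therefore $\E|A_h-\beta_{b_{n+1}}|\to0$, and $\beta_{b_{n+1}}$ has law $\nu$.

Next let $\nu$ be any finitely supported law with mean $\tau\in(0,2\alpha)$. Such laws are dense among those with mean at most $2\alpha$. The laws on the support of $\nu$ with mean $\tau$ form a polytope whose vertices have at most two atoms. So $\nu$ is a finite mixture of laws of the kind just treated. Partition $[0,1]$ into intervals whose lengths are the mixture weights, and add a uniform mark $\zeta$. Let $h_T$ be the rule for the component whose interval contains $(\max_{x\in T}\zeta(x))^n$.

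For all but one $i$, the list $T_i$ selects the same component as $(\max_{j\le n}\zeta(X_j))^n$. This variable is uniform, is determined by $\Dn$, and is independent of the other marks. The exceptional index changes $N$ by at most one, which does not affect the law of large numbers above. Hence $A_h$ converges in distribution to $\nu$. Finally, by Lemma~\ref{lem:scale}, we can choose $\Lambda=\Lambda_n$ so that $\E|\aP-A_h|\le1/n$.
\end{proof}

\section{Conclusion}

For full conformal and jackknife+, the marginal guarantee is asymptotically the only restriction on the law of the training-conditional miscoverage. For CV+, the worst case is governed by the fold size. A guarantee holds exactly when $m\to\infty$, and for $K>1/\alpha$ the worst-case tail has exponent $mI(\beta)$, however many folds there are. The algorithms in our lower bounds are adversarial. They show what can be guaranteed without assumptions, and are not meant to describe typical behavior.

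\subsection{The role of symmetry}

Two questions about CV+ remain open. The first is the exact exponent for symmetric algorithms. For large $K$ and $m$, Theorems~\ref{thm:upper} and~\ref{thm:sym} place it between $I(\beta)$ and $\kl(2\alpha,\beta)$, so symmetry may improve the constant but not the linear dependence on $m$. The second is the exact exponent when $K\le1/\alpha$, where Theorem~\ref{thm:upper} still applies but Theorem~\ref{thm:lower} does not.

\end{document}
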